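\documentclass[amsmath,amssymb,floatfix,10pt,prd,onecolumn,nofootinbib]{revtex4}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Gravitational Stability and Exact Quasinormal Modes of a Self-Consistent Casimir Wormhole in dRGT Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recently proposed Casimir wormhole in de Rham--Gabadadze--Tolley (dRGT) massive gravity has the Casimir energy density but not the Casimir pressures, and its stability has been tested only with a scalar probe. We impose the complete stress tensor, $\rho\propto-r^{-4}$, $p_r=3\rho$, $p_t=-\rho$, and show that a static, spherically symmetric wormhole exists if and only if $c_1=0$, $m_g^2C^2c_2=-1$ and $m_g^2c_0=6/L^2>0$. It is unique, has anti-de Sitter ends, and has the shape function $b(r)=r-(r^4-r_0^4)/(L^2r)$. We then solve the coupled linear equations for the metric, the St\"uckelberg fields and the Casimir medium, in both parities and all multipoles. With outgoing boundary conditions for gravitational waves and $r_0<\sqrt2\,L$, every perturbation remains bounded, apart from one spherical mode that moves the wormhole along its family of equilibria. The bound is sharp, since a dipole mode grows exponentially when $r_0>\sqrt2\,L$. With reflecting conditions the growth is at most linear for every $r_0$. All master equations are of Lam\'e type, which gives an exact equation for the gravitational quasinormal frequencies. In contrast, the earlier wormhole has an exponentially growing axial mode for all positive couplings if its source has no odd-parity degree of freedom.
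\end{abstract}

\maketitle

%======================================================================
\section{Introduction}
\label{sec:intro}
%======================================================================

A traversable wormhole is of physical interest only if some known form of matter can hold it open and if it survives small disturbances. The first requirement is severe because the throat must violate the null energy condition \cite{MT}. The second is severe as well: the simplest wormholes supported by a phantom scalar are unstable, with flat ends \cite{GGS} and with anti-de Sitter (AdS) ends \cite{EllisAdS}.

The Casimir effect has long been the preferred candidate for the source \cite{MTY}. Between parallel conductors at distance $d$, the vacuum has $\rho=-\pi^2/(720d^4)$, normal pressure $3\rho$ and tangential pressure $-\rho$ \cite{BM}. Garattini \cite{Garattini} replaced $d$ by the radius $r$ and found a wormhole with $p_r=3\rho$, whose tangential pressure differs from the Casimir value. Additional sources were studied in Ref.~\cite{Garattini2}. Cataldo \cite{Cataldo} recently obtained all static spherical solutions of general relativity with $\rho\propto r^{-4}$ and $p_r\propto\rho$. In that family the complete Casimir tensor is approached near a singular center, which the wormhole solutions do not contain.

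Massive gravity of the dRGT type \cite{dRGT}, with the degenerate reference metric of Refs.~\cite{Vegh,Cai}, changes the balance of stresses. Hansraj and Banerjee \cite{HB} showed that its mass term contributes to $\rho+p_t$ but never to $\rho+p_r$. Bhar, Gogoi and Errehymy \cite{BGE} combined this theory with the Casimir density, prescribed the redshift function, and read off the pressures from the field equations. They found damped quasinormal modes (QNMs) for a test scalar field, and noted that this leaves stability under gravitational and massive-gravity perturbations undecided.

Results that include the response of the source usually cover only some sectors. There are wormholes that are stable under spherical perturbations \cite{trapped}, or under spherical and axial ones \cite{BLNS}. For the fermionic Casimir wormhole of Ref.~\cite{MMP}, Sadhukhan \cite{Sadhukhan} treated the multipoles $\ell\ge2$ to first order in the backreaction, and the stability of one channel remains open. We know of no Casimir wormhole for which the complete linear problem has been solved.

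This paper makes three contributions. First, we show that the wormhole of Ref.~\cite{BGE} has a growing axial mode for the positive couplings used there, under a stated assumption on its source. Second, we find the only static spherical wormhole of the theory that has the same density together with both Casimir pressures. Third, and this is the main result, we solve the complete linear problem for the new wormhole. We obtain a sharp stability bound on its throat radius and exact equations for its frequencies. All results are analytic.

Section~\ref{sec:theory} sets out the theory, and Sec.~\ref{sec:solutions} treats the two wormholes. The perturbation equations are decoupled in Sec.~\ref{sec:pert}. The stability result is stated in Sec.~\ref{subsec:statement} and proved in the rest of Sec.~\ref{sec:stability}. Section~\ref{sec:qnm} gives the spectrum, and Sec.~\ref{sec:conclusion} discusses the scope of the results. We set $G=c=\hbar=1$.

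%======================================================================
\section{dRGT Massive Gravity with a Casimir Source and Field Equations}
\label{sec:theory}
%======================================================================

\subsection{The Action}

The gravitational action is \cite{Vegh,Cai}
\begin{equation}
S_g=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big\{R+m_g^2\Big(c_0+c_1[\mathcal K]+c_2\big([\mathcal K]^2-[\mathcal K^2]\big)\Big)\Big\},
\qquad \mathcal K=\sqrt{g^{-1}f}.
\label{eq:action}
\end{equation}
Here $f_{\mu\nu}=C^2\Omega_{IJ}\partial_\mu\vartheta^I\partial_\nu\vartheta^J$, $\Omega$ is the metric of the unit sphere, and $\vartheta^I$ are two St\"uckelberg fields. On the background they equal the angular coordinates. The cubic and quartic dRGT potentials vanish because $f$ has rank two. We write
\begin{equation}
\Lambda=-\tfrac12m_g^2c_0,\qquad \gamma=\tfrac12m_g^2Cc_1,\qquad \zeta=m_g^2C^2c_2 .
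\end{equation}

A stability analysis also needs equations of motion for the source. We take it to be a stack of ideal plates of negligible mass, in the continuum limit. The plates are level surfaces of a scalar $\varphi$, and their proper spacing is $d=\lambda X^{-1/2}$, where $X=g^{\mu\nu}\varphi_\mu\varphi_\nu$, $\varphi_\mu=\partial_\mu\varphi$, and $\lambda$ normalizes $\varphi$. The Lagrangian is minus the Casimir energy density:
\begin{equation}
S_m=\frac{q}{8\pi}\int d^4x\sqrt{-g}\,X^2,\qquad
8\pi T_{\mu\nu}=q\big(X^2g_{\mu\nu}-4X\varphi_\mu\varphi_\nu\big),\qquad q=\frac{\pi^3}{90\lambda^4}.
\label{eq:matter}
\end{equation}
For every configuration of the plates this is the Casimir tensor of Ref.~\cite{BM} at the local spacing, so there is no adjustable sound speed. The plates obey $\nabla^\mu(X\varphi_\mu)=0$.

\subsection{Field Equations}

For the line element
\begin{equation}
ds^2=-e^{2\chi(r)}dt^2+\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2 ,
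\end{equation}
the independent field equations and the conservation law are
\begin{align}
8\pi r^2\rho&=b_{,r}+2\gamma r+\zeta-\Lambda r^2,\label{eq:rho}\\
8\pi r^2p_r&=2(r-b)\chi_{,r}-b/r-2\gamma r-\zeta+\Lambda r^2,\label{eq:pr}\\
p_{r,r}&=2(p_t-p_r)/r-(\rho+p_r)\chi_{,r}.\label{eq:tov}
\end{align}
At $\Lambda=0$ they agree with those of Ref.~\cite{BGE}, so $c_1$ and $c_2$ have the same meaning as there.

We also need the equations without symmetry when $c_1=0$. Let $M^{IJ}=g^{\mu\nu}\partial_\mu\vartheta^I\partial_\nu\vartheta^J$, and define
\begin{equation}
\mathcal A=\sqrt{\det M^{IJ}\,\det\Omega_{IJ}},\qquad
\Pi_{\mu\nu}=(M^{-1})_{IJ}\,\partial_\mu\vartheta^I\partial_\nu\vartheta^J .
\label{eq:APi}
\end{equation}
The mass term in Eq.~(\ref{eq:action}) is then $-2\Lambda+2\zeta\mathcal A$, and $\delta\mathcal A=\frac12\mathcal A\,\Pi_{\mu\nu}\delta g^{\mu\nu}$. Since $T_{\mu\nu}$ is traceless,
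\begin{equation}
R_{\mu\nu}=\Lambda g_{\mu\nu}-\zeta\mathcal A\,\Pi_{\mu\nu}+q\big(X^2g_{\mu\nu}-4X\varphi_\mu\varphi_\nu\big).
\label{eq:ricci}
\end{equation}
By the coarea formula, $\int\sqrt{-g}\,\mathcal A$ is the total area of the timelike surfaces $\vartheta^I=\text{const}$. The St\"uckelberg equations therefore say that these surfaces are extremal. For $\zeta<0$ they behave as a cloud of strings of positive tension \cite{Letelier}. Because $d\varphi$ and $d\vartheta^I$ are independent, the Bianchi identity shows that Eq.~(\ref{eq:ricci}) implies both the plate and the St\"uckelberg equations.

%======================================================================
\section{Wormhole Solutions in dRGT Massive Gravity}
\label{sec:solutions}
%======================================================================

From now on, a dot denotes $\partial_t$ and a prime denotes the derivative with respect to the tortoise coordinate $x$. It is defined by $dx=\pm e^{-\chi}(1-b/r)^{-1/2}dr$, with the throat at $x=0$.

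\subsection{Instability of the Solution with Prescribed Redshift}
\label{subsec:old}

The wormhole of Ref.~\cite{BGE} has $\Lambda=0$, $q=\pi^3/90$ and
\begin{equation}
\chi=\frac ar,\qquad 1-\frac br=\frac{r-r_0}{r}\Big[1+\zeta+\frac{q}{rr_0}+\gamma(r+r_0)\Big].
\end{equation}
Let $\gamma,\zeta\ge0$, not both zero. Since $1-b/r$ grows at most linearly, $x$ covers the whole real line, rather than the finite interval stated in Ref.~\cite{BGE}. At large distances $r$ grows at least linearly in $|x|$.

That paper gives no dynamics for its fluid. We assume that the fluid has no odd-parity degree of freedom, so that the odd parts of $\delta T^t{}_\phi$ and $\delta T^x{}_\phi$ vanish. This holds whenever the covectors that define the rest frame and the direction of anisotropy are proportional to gradients of scalars.

With $\vartheta^I$ unperturbed, the axisymmetric axial dipole is obtained by the replacement $d\phi\to d\phi+\mathcal B_tdt+\mathcal B_xdx$ in the metric. The volume element is unchanged. The scalar curvature acquires the Kaluza--Klein term $\frac12r^2\sin^2\theta\,e^{-4\chi}(\dot{\mathcal B}_x-\mathcal B_t')^2$. The nonzero eigenvalues of $\mathcal K$ become $C/r$ and $(C/r)(1+r^2\sin^2\theta\,\mathcal B^2)^{1/2}$, where $\mathcal B^2=e^{-2\chi}(\mathcal B_x^2-\mathcal B_t^2)$. The quadratic action is thus proportional to
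\begin{equation}
\int dt\,dx\,\Big[r^4e^{-2\chi}(\dot{\mathcal B}_x-\mathcal B_t')^2+\mu\,(\mathcal B_x^2-\mathcal B_t^2)\Big],
\qquad \mu=2r^2(\gamma r+\zeta)>0 .
\end{equation}
In terms of the gauge-invariant variable $j=r^4e^{-2\chi}(\dot{\mathcal B}_x-\mathcal B_t')$, the equations are $\mu\mathcal B_x=\partial_tj$ and $\mu\mathcal B_t=j'$. Setting $j=\sqrt\mu\,f(x)e^{\Gamma t}$ gives
\begin{equation}
-f''+Vf=-\Gamma^2f,\qquad V=\sqrt\mu\,\big(\mu^{-1/2}\big)''-\mu\,e^{2\chi}r^{-4}.
\end{equation}
The potential is smooth and $O(1/r)$, so the essential spectrum is $[0,\infty)$. The trial function $\mu^{-1/2}$ lies in $H^1(\mathbb R)$ and has the negative energy $-\int e^{2\chi}r^{-4}dx$. By the variational principle there is a bound state, that is, a spatially decaying mode with
\begin{equation}
\Gamma^2\ \ge\ \frac{\int e^{2\chi}r^{-4}\,dx}{\int\mu^{-1}\,dx}\ >\ 0 .
\label{eq:growth}
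\end{equation}

The cause is the negative effective squared graviton mass $-\mu/r^4$, to which a test scalar does not couple. The importance of this sign is known for black branes \cite{Vegh,BT,AK}, and our dipole equation is the spherical counterpart of the vector equation of Blake and Tong \cite{BT}.

\subsection{The Solution with the Complete Casimir Stress Tensor}
\label{subsec:new}

We now keep the density, with $d=\lambda r$, and impose the pressures in place of the redshift function:
\begin{equation}
8\pi\rho=-q/r^4,\qquad p_r=3\rho,\qquad p_t=-\rho .
\label{eq:casimir}
\end{equation}
The choice $\lambda=1$ is that of Refs.~\cite{Garattini,BGE}, while the continuum description is best justified for $\lambda\ll1$.

Equation~(\ref{eq:tov}) gives $\chi_{,r}=1/r$, and Eq.~(\ref{eq:pr}) then gives
\begin{equation}
3\Big(1-\frac br\Big)=1+\zeta+2\gamma r-\Lambda r^2-\frac{3q}{r^2}.
\end{equation}
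Substitution in Eq.~(\ref{eq:rho}) leaves $1+\zeta+\gamma r=0$ for all $r$. Once this holds, $1-b/r$ can be positive only if $\Lambda<0$. A static solution with the source (\ref{eq:casimir}) therefore exists if and only if
\begin{equation}
\gamma=0,\qquad \zeta=-1,\qquad \Lambda=-3/L^2<0 .
\label{eq:couplings}
\end{equation}
In particular, there is none for $m_g=0$. Up to the normalization of $t$, the solution is
\begin{equation}
e^{\chi}=r,\qquad b(r)=r-\frac{r^4-r_0^4}{L^2r},\qquad r_0^4=qL^2 .
\label{eq:solution}
\end{equation}
It satisfies $b(r_0)=r_0$ and the flare-out condition $b_{,r}(r_0)=1-4r_0^2/L^2<1$.

In terms of the proper distance $l$ or of $x$,
\begin{equation}
ds^2=dl^2+r_0^2\cosh\frac{2l}{L}\,\big(-dt^2+d\Omega^2\big)=r^2\big(-dt^2+dx^2+d\Omega^2\big),\qquad \varphi=x .
\label{eq:metric}
\end{equation}
The spacetime is smooth, has no horizon, and joins two asymptotically locally AdS regions. Since $\lambda$ can be absorbed in $\varphi$, each theory obeying Eq.~(\ref{eq:couplings}) has a family of such wormholes labeled by $r_0$.

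The same warp factor is known for planar AdS wormholes supported by Casimir energy, which are analytic continuations of radiation-filled universes \cite{ASSV}. In Eq.~(\ref{eq:metric}) the graviton mass cancels the curvature of the sphere and so allows a spherical throat. The domain-wall/cosmology analogy \cite{ST} also guides our choice of perturbation variables.

Define $\kappa=r_0/L$, $H=r'/r$ and $w=2q/r^2$. From $r'^2=(r^4-r_0^4)/L^2$ we obtain
\begin{equation}
H^2=\frac{r^2}{L^2}-\frac{q}{r^2},\qquad H'=\frac{r^2}{L^2}+\frac q{r^2},\qquad H'-H^2=w,\qquad w'=-2Hw,\qquad H''=2H^3 .
\label{eq:ids}
\end{equation}
The two ends lie at $x=\pm x_0$, where
\begin{equation}
x_0=\frac{\varpi}{2\kappa},\qquad \varpi=2\int_0^1\frac{dz}{\sqrt{1-z^4}}
\end{equation}
and $\varpi$ is the lemniscate constant. The function $1/r$ is analytic on $[-x_0,x_0]$ and has simple zeros at the ends.

%======================================================================
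\section{Gravitational Perturbations}
\label{sec:pert}
%======================================================================

\subsection{Linearized Field Equations}

Indices $a,b$ now refer to $(t,x)$, with flat metric $\eta_{ab}$ and $\Box=\partial^a\partial_a$. Indices $i,j$ refer to the unit sphere, with covariant derivative $D_i$. We put
\begin{equation}
g=r^2\tilde g,\qquad \tilde g=\bar g+h,\qquad \bar g=\eta+\Omega,\qquad \varphi=x+\delta\varphi,\qquad \vartheta^i=\theta^i+\xi^i,
\end{equation}
where $r(x)$ is the background function. With $\sigma=\ln r$ and $\sigma_\mu=\partial_\mu\sigma$, Eq.~(\ref{eq:ricci}) becomes
\begin{gather}
\tilde R_{\mu\nu}-2\tilde\nabla_\mu\sigma_\nu+2\sigma_\mu\sigma_\nu+2w\tilde X\varphi_\mu\varphi_\nu-\mathcal A\Pi_{\mu\nu}=\mathcal S\,\tilde g_{\mu\nu},\\
\mathcal S=\tilde g^{\mu\nu}\big(\tilde\nabla_\mu\sigma_\nu+2\sigma_\mu\sigma_\nu\big)+\Lambda r^2+\tfrac12w\tilde X^2 .
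\end{gather}
The product $\mathcal A\Pi_{\mu\nu}$ is conformally invariant. By Eq.~(\ref{eq:ids}), the background solves this equation with $\mathcal S=0$. With $n_\mu=\delta^x_\mu$ and $\delta\tilde X=2\delta\varphi'-h_{xx}$, the linearization is
\begin{gather}
\delta\tilde R_{\mu\nu}+2H\,\delta\tilde\Gamma^x_{\mu\nu}+2w\big(\delta\tilde X\,n_\mu n_\nu+2n_{(\mu}\partial_{\nu)}\delta\varphi\big)-\delta(\mathcal A\Pi_{\mu\nu})=\delta\mathcal S\,\bar g_{\mu\nu},\label{eq:lin}\\
\delta\mathcal S=-(H'+2H^2)h_{xx}-H\bar g^{\mu\nu}\delta\tilde\Gamma^x_{\mu\nu}+w\,\delta\tilde X .
\end{gather}
From Eq.~(\ref{eq:APi}),
\begin{equation}
\delta(\mathcal A\Pi_{ab})=0,\qquad \delta(\mathcal A\Pi_{ai})=\partial_a\xi_i,\qquad
\delta(\mathcal A\Pi_{ij})=h_{ij}^{\rm TF}+\Omega_{ij}D_k\xi^k ,
\end{equation}
where TF denotes the trace-free part. The condition that the surfaces $\vartheta^I=\text{const}$ be extremal is
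\begin{equation}
\partial^a\big[r^2(\partial_a\xi_i-h_{ai})\big]+\tfrac12r^2D_ih^a{}_a=0 .
\label{eq:string}
\end{equation}

Let $Y$ be a real spherical harmonic and $Y_i=\epsilon_i{}^jD_jY$. We use the abbreviations
\begin{equation}
k^2=\ell(\ell+1),\qquad Q=\partial_t^2+k^2,\qquad \cD=\partial_x+H=r^{-1}\partial_x\,r ,
\end{equation}
and the identity $(f'+2Hf)'=(\cD^2+w)f$. For $\ell\ge2$ we choose the Regge--Wheeler gauge \cite{RW}:
\begin{align}
\text{axial:}\quad& h_{ai}=h_aY_i,\qquad \xi_i=\xi Y_i;\\
\text{polar:}\quad& h_{ab}\to h_{ab}Y,\qquad h_{ij}=KY\Omega_{ij},\qquad \delta\varphi=\Phi Y,\qquad \xi_i=\xi D_iY .
\end{align}
For $\ell=1$ there is no trace-free tensor harmonic, and we use the gauge freedom that this leaves to set $\xi=0$. On the product background $\bar g$, the axial Ricci components are
\begin{equation}
2\delta\tilde R_{ai}=\big[\partial^b(\partial_ah_b-\partial_bh_a)+k^2h_a\big]Y_i,\qquad
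\delta\tilde R_{ij}=\partial^ah_a\,D_{(i}Y_{j)} .
\end{equation}
With $h=h^a{}_a$ and $\mathcal R=\partial^a\partial^bh_{ab}-\Box h$, the polar components are
\begin{gather}
2\delta\tilde R_{ab}=\big(\mathcal R\,\eta_{ab}+k^2h_{ab}-2\partial_a\partial_bK\big)Y,\qquad
2\delta\tilde R_{ai}=\big(\partial^bh_{ab}-\partial_ah-\partial_aK\big)D_iY,\nonumber\\
2\delta\tilde R_{ij}=(k^2-\Box)K\,Y\Omega_{ij}-h\,D_iD_jY .
\end{gather}

\subsection{St\"uckelberg Modes}

For $\ell\ge2$, the trace-free angular part of Eq.~(\ref{eq:lin}) gives
\begin{equation}
\partial^a(r^2h_a)=0\quad\text{(axial)},\qquad h=0\quad\text{(polar)}.
\label{eq:tracefree}
\end{equation}
For $\ell=1$ the same conditions follow from Eq.~(\ref{eq:string}), because $\xi=0$. We may therefore write $h_{tt}=h_{xx}=A$ and $h_{tx}=B$. For $\ell\ge2$, Eq.~(\ref{eq:string}) now decouples in either parity:
\begin{equation}
\ddot\xi=\xi''+2H\xi' .
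\label{eq:Mxi}
\end{equation}

Every solution of this equation extends to a solution of the full system. To see this, let the only perturbations be a trace-free $h_{ij}$ and $\xi_i=\frac12D^jh_{ij}$. Then $\delta\mathcal S=0$ and
\begin{equation}
\delta\tilde R_{ab}=0,\qquad \delta\tilde R_{ai}=\partial_a\xi_i,\qquad
\delta\tilde R_{ij}=-\tfrac12\Box h_{ij}+h_{ij}+\Omega_{ij}D_k\xi^k ,
\end{equation}
so Eq.~(\ref{eq:lin}) reduces to $(\Box+2H\partial_x)h_{ij}=0$.

Take $h_{ij}=-2\varepsilon\,(D_{(i}V_{j)})^{\rm TF}$, where $\varepsilon=2\xi/k^2$ and $V_i$ is $Y_i$ or $D_iY$. This gives $\xi_i=(\xi-\varepsilon)V_i$. We return to the Regge--Wheeler gauge with the vector $\varepsilon V^i$, supplemented in the polar case by the components $-Y\partial^a\varepsilon$. The result has St\"uckelberg amplitude $\xi$ and
\begin{equation}
h_a=\partial_a\varepsilon\quad\text{(axial)},\qquad
A=-\ddot\varepsilon-\varepsilon'',\quad B=-2\dot\varepsilon',\quad K=-k^2\varepsilon-2H\varepsilon',\quad \Phi=-\varepsilon'\quad\text{(polar)}.
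\label{eq:liftxi}
\end{equation}
We subtract this solution, and so take $\xi=0$ in the next two subsections.

\subsection{Axial Perturbations}

With $F=\dot h_x-h_t'$, the $(ai)$ components of Eq.~(\ref{eq:lin}) are
\begin{equation}
k^2h_t=-(F'+2HF),\qquad k^2h_x=-\dot F .
\label{eq:axial}
\end{equation}
They imply Eq.~(\ref{eq:tracefree}), and they are consistent with the definition of $F$ exactly when $QF=(\cD^2+w)F$. Thus $\Psi=rF$ obeys
\begin{equation}
Q\Psi=\Psi''+w\Psi ,
\label{eq:MPsi}
\end{equation}
and Eq.~(\ref{eq:axial}) recovers the metric from any solution.

\subsection{Polar Perturbations}

The $(ti)$, $(xi)$, $(tx)$, $(tt)$, $(xx)$ and $(ij)$ components of Eq.~(\ref{eq:lin}) are, in this order,
\begin{align}
B'+2HB-\dot A-\dot K&=0,\label{eq:ti}\\
A'+2HA-\dot B-K'+4w\Phi&=0,\label{eq:xi}\\
\tfrac12k^2B-\dot K'+H\dot A+2w\dot\Phi&=0,\label{eq:tx}\\
-\tfrac12\mathcal R+\tfrac12k^2A-\ddot K+H(2\dot B-A')&=-\delta\mathcal S,\label{eq:tt}\\
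\tfrac12\mathcal R+\tfrac12k^2A-K''+HA'+2w(4\Phi'-A)&=\delta\mathcal S,\label{eq:xx}\\
\tfrac12(QK-K'')-HK'&=\delta\mathcal S,\label{eq:ij}
\end{align}
where
\begin{equation}
\mathcal R=\ddot A-2\dot B'+A'',\qquad
\delta\mathcal S=-(H'+2H^2)A-H(A'-\dot B-K')+w(2\Phi'-A).
\end{equation}
Introduce
\begin{equation}
Z=A+K,\qquad J=\dot B+Z',\qquad u=\tfrac12A-\cD\Phi .
\end{equation}
The variable $u$ is the fractional change in the spacing of a given pair of plates. It is gauge invariant, and is the analogue of the comoving density contrast in cosmology \cite{Bardeen}.

Equation~(\ref{eq:ti}), the combination $\partial_t(\ref{eq:xi})-2\times(\ref{eq:tx})$, and the sum of Eqs.~(\ref{eq:tt}) and (\ref{eq:ij}) give
\begin{equation}
\dot Z=B'+2HB,\qquad \dot Z'=QB,\qquad QZ=Z''+2HZ' .
\label{eq:P1}
\end{equation}
Equation~(\ref{eq:xi}) reads
\begin{equation}
2\cD A+4w\Phi=J ,
\label{eq:P2}
\end{equation}
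and its derivative gives $A''=\frac12(J'-HJ)-wA+6Hw\Phi-2w\Phi'$. The sum of Eqs.~(\ref{eq:tt}) and (\ref{eq:xx}) is $QA+A''-J'+8w\Phi'-2wA=0$. Equation~(\ref{eq:ij}) itself is $QA=A''+HJ+4wA-12Hw\Phi-4w\Phi'$. After $A''$ is eliminated, both become
\begin{equation}
QA=6wu+\tfrac12\cD J .
\label{eq:P3}
\end{equation}
Hence Eqs.~(\ref{eq:P1})--(\ref{eq:P3}) are equivalent to the six field equations.

Two master equations follow. By Eq.~(\ref{eq:P1}), both $B$ and $J$ satisfy $Qf=(\cD^2+w)f$. In particular, $\Psi=rB$ obeys the same Eq.~(\ref{eq:MPsi}) as the axial variable.

Next, apply $Q$ to Eq.~(\ref{eq:P2}) and use Eq.~(\ref{eq:P3}). This gives $Q\Phi=\frac14J-3(u'-Hu)$. In $Qu=\frac12QA-\cD Q\Phi$ the terms containing $J$ cancel, and we are left with
\begin{equation}
Qu=3\big(u''-2H^2u\big).
\label{eq:Mu}
\end{equation}

Conversely, a solution $U$ of Eq.~(\ref{eq:Mu}) generates the solution
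\begin{equation}
B=Z=0,\qquad A=6wU,\qquad \Phi=-3(U'-HU),\qquad u=QU ,
\label{eq:liftU}
\end{equation}
as substitution in Eqs.~(\ref{eq:P2}) and (\ref{eq:P3}) shows. A solution $\Theta$ of Eq.~(\ref{eq:MPsi}) generates
\begin{equation}
B=\frac{Q\dot\Theta}{r},\qquad Z=\frac{Q\cD\Theta}{r},\qquad
\Phi=\frac{(2Q-k^2)\Theta}{4r},\qquad A=\frac{(2Q-k^2)\Theta'}{2r},\qquad u=0 .
\label{eq:liftTheta}
\end{equation}
Here Eq.~(\ref{eq:P1}) follows from $(\cD\Theta/r)'=Q\Theta/r$. Equations~(\ref{eq:P2}) and (\ref{eq:P3}) follow from $A=2\cD\Phi$ and $J=4Q\Phi=4(\cD^2+w)\Phi$.

\subsection{Spherical Perturbations}

For $\ell=0$ we choose the gauge $\delta\varphi=h_{tx}=0$, which is regular at the throat and leaves its area free to change. Write $h_{tt}=-2\alpha$, $h_{xx}=2u$ and $K=2v$. The plate equation and the $(tx)$ equation give
\begin{equation}
(\alpha+2v-3u)'=0,\qquad v'=Hu+m(x),
\label{eq:sph1}
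\end{equation}
where $m$ is independent of time. The sum of the $(tt)$ and $(xx)$ equations, and the angular equation, are
\begin{equation}
\ddot v+v''=H(\alpha'+u')-2wu,\qquad
\ddot v-v''-2Hv'=2Hu'-2(2H'+H^2)u .
\end{equation}
With Eq.~(\ref{eq:sph1}) they become $\ddot v=3(Hu'-H'u)\mp(m'+2Hm)$. Therefore $m\propto r^{-2}$ and
\begin{equation}
\ddot v=3(Hu'-H'u).
\label{eq:sph2}
\end{equation}
Differentiating in $x$ and using $H''=2H^3$ gives Eq.~(\ref{eq:Mu}) with $k=0$, first for $x\ne0$ and then at the throat by continuity.

%======================================================================
\section{Dynamical Stability}
\label{sec:stability}
%======================================================================

\subsection{Boundary Conditions and Main Result}
\label{subsec:statement}

The ends are timelike boundaries, so boundary conditions are part of the problem \cite{IW}. We call a solution of the linearized equations \emph{admissible} if, in the gauges above, $h_{\mu\nu}$, $\delta\varphi$ and $\xi^i$ are smooth for $t\ge0$ and $|x|\le x_0$, and $\delta\varphi=\xi^i=0$ at the ends. For smooth fields, these last conditions are those that make $u$ and $r\xi$ square integrable.

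Let $\varrho=x_0-|x|$. Since $H$ has simple poles at the ends, Eqs.~(\ref{eq:Mxi}) and (\ref{eq:Mu}) force $\xi,u=O(\varrho^2)$. Likewise, Eqs.~(\ref{eq:axial}) and (\ref{eq:P1}) force $F,B=O(\varrho)$. Both variables $\Psi$ are therefore smooth up to the ends, and each needs a boundary condition. We consider
\begin{equation}
\text{outgoing:}\quad \dot\Psi\pm\Psi'=0,\qquad\qquad \text{reflecting:}\quad \Psi=0,\qquad\qquad\text{at }x=\pm x_0 .
\label{eq:bc}
\end{equation}
The first is the prescription $\Psi'/\Psi=\pm i\omega$ of Ref.~\cite{BGE}. Dissipative conditions of this kind were studied for AdS space in Ref.~\cite{HLSW}. By Eqs.~(\ref{eq:axial}) and (\ref{eq:P1}), the second holds whenever the conformal metric of the ends is held fixed.

Our main result is that admissible perturbations of the wormhole (\ref{eq:metric}) have the following properties.
\begin{enumerate}
\item[(i)] \emph{With outgoing conditions and $r_0<\sqrt2\,L$, the part of $(h_{\mu\nu},\delta\varphi,\xi^i)$ with $\ell\ge1$ is bounded, uniformly in space and for all $t\ge0$. Every mode $\Psi\propto e^{-i\omega t}$ has $\operatorname{Im}\omega<0$.}
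\item[(ii)] \emph{With outgoing conditions and $r_0>\sqrt2\,L$, there is an exponentially growing dipole mode.}
\item[(iii)] \emph{For every $r_0$, after a reparametrization of $t$, the part with $\ell=0$ is bounded apart from a term $v=v_1t$ with constant $v_1$. This term is tangent to the family of static solutions.}
\item[(iv)] \emph{With reflecting conditions, and for every $r_0$, perturbations grow at most linearly in $t$.}
\end{enumerate}
We first estimate the master variables, and then show that they control the remaining fields.

\subsection{Energy Estimates}

Equations~(\ref{eq:Mxi}) and (\ref{eq:Mu}) conserve the positive quantities
\begin{equation}
\mathcal E_\xi=\int r^2\big(\dot\xi^2+\xi'^2\big)dx,\qquad
\mathcal E_u=\int\big(\dot u^2+k^2u^2+3u'^2+6H^2u^2\big)dx .
\end{equation}
The integrals converge and the boundary terms vanish because $\xi,u=O(\varrho^2)$.

The potential $k^2-w$ in Eq.~(\ref{eq:MPsi}) need not be positive. However, Eq.~(\ref{eq:ids}) shows that the positive function $\psi_0=(1+r_0^2/r^2)^{1/2}$ satisfies
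\begin{equation}
-\psi_0''-w\psi_0=-\kappa^2\psi_0,\qquad \psi_0'(\pm x_0)=0 .
\label{eq:ground}
\end{equation}
An integration by parts then gives
\begin{equation}
\mathcal E_\Psi\equiv\int\Big[|\dot\Psi|^2+|\Psi'|^2+(k^2-w)|\Psi|^2\Big]dx
=\int\Big[|\dot\Psi|^2+\psi_0^2\,\big|(\Psi/\psi_0)'\big|^2+(k^2-\kappa^2)|\Psi|^2\Big]dx .
\label{eq:EPsi}
\end{equation}
For outgoing conditions, $\dot{\mathcal E}_\Psi=-2|\dot\Psi(x_0)|^2-2|\dot\Psi(-x_0)|^2\le0$.

Suppose $\kappa^2<2$. Since $k^2\ge2$, the energy controls the $H^1$ norm of $\Psi$, and hence its supremum. The same estimate applies to all time derivatives, and Eq.~(\ref{eq:MPsi}) then bounds all $x$ derivatives.

For a mode, $\mathcal E_\Psi\propto e^{2t\operatorname{Im}\omega}$, so $\operatorname{Im}\omega\le0$. If $\omega$ is real and nonzero, the energy is constant, which forces $\Psi=\Psi'=0$ at $x_0$ and hence $\Psi=0$. If $\omega=0$, multiplying Eq.~(\ref{eq:MPsi}) by $\bar\Psi$ and integrating gives $\mathcal E_\Psi=0$. Thus $\operatorname{Im}\omega<0$.

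Now suppose $\kappa^2>2$ and take $\ell=1$. Let $E_0(s)$ be the lowest eigenvalue of $-\partial_x^2-w$ with $sf\pm f'=0$ at $\pm x_0$. It is continuous and nondecreasing for $s\ge0$, and $E_0(0)=-\kappa^2$ by Eq.~(\ref{eq:ground}). Hence $s^2+2+E_0(s)$ vanishes at some $s>0$. The corresponding $\Psi=e^{st}f$ is outgoing, and Eq.~(\ref{eq:axial}) turns it into an admissible perturbation. This proves (ii).

\subsection{Bounds on the Metric and Matter Fields}

Bounded master variables could still drive the metric resonantly through Eq.~(\ref{eq:P3}). To complete the proof of (i), we fix a harmonic with $\ell\ge1$ and split the perturbation into four parts.

\emph{St\"uckelberg part.} The energies of $\xi$ and its time derivatives, with the Cauchy--Schwarz inequality, give $\partial_t^n\xi=O(\varrho^{3/2})$ uniformly in time. Thus $(r^2\xi')'=r^2\ddot\xi$ is bounded in $L^1$. By Rolle's theorem $\xi'$ vanishes at an interior point, so $r^2\xi'$ is bounded. The same holds for $r^2\dot\xi'$. Since $\xi''=\ddot\xi-2H\xi'$, every field in Eq.~(\ref{eq:liftxi}) is bounded.

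\emph{Gravitational part.} The coefficients $1/r$ and $H/r=-(1/r)'$ are smooth up to the ends. The axial fields (\ref{eq:axial}) are therefore bounded, and so are the polar fields (\ref{eq:liftTheta}) for any smooth outgoing $\Theta$. We need such a $\Theta$ with $Q\dot\Theta=rB$.

Since $Q\partial_t=\partial_t(\partial_t-ik)(\partial_t+ik)$, it is enough to solve $(\partial_t-s)\Theta=\Psi$ within the class of smooth outgoing solutions, for $s=0$ and $s=\pm ik$. Put
\begin{equation}
\Theta=e^{st}\Theta_0(x)+\int_0^te^{s(t-t')}\Psi(t',x)\,dt' .
\end{equation}
The residuals of the wave equation and of the boundary conditions are annihilated by $\partial_t-s$. They vanish for all $t$ if they vanish at $t=0$, which requires
\begin{equation}
-\Theta_0''+(s^2+k^2-w)\Theta_0=-(\dot\Psi+s\Psi)\big|_{t=0},\qquad
(s\Theta_0\pm\Theta_0')\big|_{\pm x_0}=-\Psi(0,\pm x_0).
\label{eq:bvp}
\end{equation}
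This is a regular two-point boundary value problem. A nonzero homogeneous solution would be a mode with real frequency, which we have excluded. Hence $\Theta_0$ exists and is unique.

\emph{Casimir part.} The operator $\mathcal L=-\partial_x^2+2H^2$ with Dirichlet conditions is strictly positive. Put $U=-\frac13\mathcal L^{-1}u$. Then $U$ solves Eq.~(\ref{eq:Mu}), $QU=u$, and $U'$ and $HU$ are bounded in $L^2$. In Eq.~(\ref{eq:liftU}), $A$ is therefore bounded and $\Phi$ is bounded in $L^2$. Moreover, $(r\Phi)'=r(3wU-u)$ is bounded in $L^2$, because $r^2\le L^2(H^2+\kappa^2)$ and $\mathcal E_u$ controls $Hu$. Thus $\Phi$ is bounded as well.

\emph{Remainder.} What is left is polar and has $\xi=B=u=0$. By Eq.~(\ref{eq:P1}), $Z$ and $J$ are independent of time. Equations~(\ref{eq:P2}) and (\ref{eq:P3}) then give $Q\dot A=Q\dot\Phi=0$. So $A$ and $\Phi$ are combinations of $1$, $\cos kt$ and $\sin kt$, with coefficients fixed by their values and first two time derivatives at $t=0$. They are bounded.

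It remains to sum over harmonics. Each estimate above involves a fixed number of derivatives of the solution at $t=0$, with a constant that grows at most polynomially in $k$. This needs comment only for Eq.~(\ref{eq:bvp}). For $s=0$ it follows from Eq.~(\ref{eq:EPsi}). For $s=\pm ik$ the differential operator does not depend on $k$, and the determinant of the boundary conditions is a fixed polynomial in $s$. That polynomial vanishes at none of the points $\pm ik$, so it is bounded away from zero on them. The harmonic coefficients of smooth data decay faster than any power of $k$, and the sum of the bounds converges. This proves (i).

\subsection{The Spherical Sector and Reflecting Conditions}

For $\ell=0$, the energy $\mathcal E_u$ bounds $u$, $U$ and $\int|Hu|\,dx$. By Eq.~(\ref{eq:sph1}), $v(t,x)-v(t,0)$ is bounded. At the throat, Eq.~(\ref{eq:sph2}) reads $\ddot v=-6\kappa^2u=-6\kappa^2\ddot U$, so
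\begin{equation}
v(t,0)=-6\kappa^2U(t,0)+v_0+v_1t .
\end{equation}
A reparametrization of $t$ sets $\alpha=3u-2(v-v_1t)$, which is bounded. A constant $v$ rescales the spheres at fixed plate spacing. It changes only the ratio $\lambda=d/r$, and so leads to a neighboring member of the family (\ref{eq:solution}). This proves (iii). The rate $v_1$ is conserved, and one linear condition on the initial data sets it to zero.

For reflecting conditions, $1/r$ is a nodeless Dirichlet eigenfunction of $\mathcal L_0=-\partial_x^2-w$ with eigenvalue zero. Hence $\mathcal L_0\ge0$, and the conserved energy $\mathcal E_\Psi$ bounds $\Psi$ for every $\kappa$.

In the polar sector write $\Psi=\beta(t)/r+\Psi_\perp$, with $\Psi_\perp$ orthogonal to $1/r$. Then $Q\beta=0$. The preceding argument applies to $\Psi_\perp$ with $\Theta=(k^2+\mathcal L_0)^{-1}\mathcal L_0^{-1}\dot\Psi_\perp$. The remainder now has $B=\beta/r^2$ and static $Z$, and Eqs.~(\ref{eq:P2}) and (\ref{eq:P3}) give
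\begin{equation}
A=-\frac{H\,t\beta(t)}{4r^2}+\text{periodic},\qquad \Phi=\frac{t\beta(t)}{8r^2}+\text{periodic}.
\end{equation}
This proves (iv), and shows that linear growth does occur when $\beta\neq0$. Outgoing conditions remove this resonance.

%======================================================================
\section{Quasinormal Modes}
\label{sec:qnm}
%======================================================================

\subsection{Exact Solution of the Radial Equations}

For time dependence $e^{-i\omega t}$, Eqs.~(\ref{eq:Mxi}), (\ref{eq:MPsi}) and (\ref{eq:Mu}) all take the form
\begin{equation}
-f''+2y(x)f=Ef,\qquad y'^2=4y(y^2-\nu),
\label{eq:lame}
\end{equation}
with the entries of Table~\ref{tab:modes}. The second relation follows from Eq.~(\ref{eq:ids}), and identifies the first as the Lam\'e equation of degree one.

\begin{table}[htbp]
\centering
\caption{Data of the master equations. Counting parities, there are five equations for each harmonic with $\ell\ge2$.}
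\label{tab:modes}
\begin{tabular}{l|c|c|c|c|c|c}
\hline
Sector & Parity & Multipoles & $f$ & $y$ & $\nu$ & $\omega^2$\\
\hline
Gravitational & both & $\ell\ge1$ & $\Psi$ & $-q/r^2$ & $\kappa^4$ & $k^2+E$\\
St\"uckelberg & both & $\ell\ge2$ & $r\xi$ & $r^2/L^2$ & $\kappa^4$ & $E$\\
Casimir & polar & $\ell\ge0$ & $u$ & $H^2$ & $-4\kappa^4$ & $k^2+3E$\\
\hline
\end{tabular}
\end{table}

We use Hermite's method \cite{WW}. Put $P=E+y$. Since $y''=6y^2-2\nu$,
\begin{equation}
\tfrac12PP''-\tfrac14P'^2+(E-2y)P^2=E(E^2-\nu)\equiv W^2 .
\end{equation}
This is the condition for
\begin{equation}
f_\pm=\sqrt P\,\exp\Big(\pm iW\int_0^x\frac{dx}{P}\Big)
\end{equation}
to solve Eq.~(\ref{eq:lame}). With $z=r_0/r$, the phase across the wormhole is the complete elliptic integral
\begin{equation}
\mathcal I(E)=W\int_{-x_0}^{x_0}\frac{dx}{P}=\frac{2W}{\kappa}\int_0^1\frac{dz}{(E+y)\sqrt{1-z^4}} .
\end{equation}
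In the three rows of the table, $y/\kappa^2$ equals $-z^2$, $z^{-2}$ and $z^{-2}-z^2$, respectively.

In the St\"uckelberg and Casimir sectors every eigenvalue exceeds $\min 2y$, so $P$ and $W^2$ are positive. The solution that is square integrable at $-x_0$ is $\sqrt P\sin\big(W\int_{-x_0}^xdx/P\big)$. It is square integrable at $x_0$ exactly when
\begin{equation}
\mathcal I(E)=n\pi,\qquad n=1,2,\dots
\label{eq:normal}
\end{equation}
These eigenfunctions are analytic and $O(\varrho^2)$ at the ends, so Eqs.~(\ref{eq:liftxi}) and (\ref{eq:liftU}) turn them into admissible perturbations.

In the gravitational sector, take $\kappa^2<2$ and outgoing conditions. Since $\operatorname{Im}\omega<0$, $E$ is either nonreal or less than $-\kappa^2$. Hence $P$ and $W$ do not vanish, and $f_\pm$ are independent. At the ends $y=y'=0$, so $f_\pm'/f_\pm=\pm iW/E$. The problem is symmetric under $x\to-x$. Imposing $f'=i\omega f$ at $x_0$ on the even and odd combinations $f_+\pm f_-$ gives the exact QNM condition
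\begin{equation}
e^{i\mathcal I(E)}=\pm\,\frac{W+\omega E}{W-\omega E},\qquad E=\omega^2-\ell(\ell+1),\qquad W^2=E(E^2-\kappa^4).
\label{eq:qnm}
\end{equation}
Its roots with $\operatorname{Im}\omega<0$ are precisely the gravitational quasinormal frequencies.

\subsection{Results and Discussion}

The axial and polar gravitational modes are isospectral, and both exist already at $\ell=1$. The St\"uckelberg and Casimir modes have real frequencies, and the St\"uckelberg frequencies do not depend on $\ell$. The only other frequencies are $0$ and $\pm k$, which belong to perturbations whose master variables all vanish.

The Casimir medium has a kinetic term of the wrong sign, and its oscillations might be expected to grow by emitting gravitational waves. They do not at linear order, because the solution (\ref{eq:liftU}) has $\Psi=0$.

One gravitational branch has a simple form at large $\ell$. For the even solution $f(x;E)$, the outgoing condition is $f/f'=1/(i\omega)$ at $x_0$. At $E=0$ we have $f=r_0/r$, $f(x_0)=0$ and $f'(x_0)=-\kappa$. The Wronskian identity then gives
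\begin{equation}
\partial_E\Big(\frac f{f'}\Big)\Big|_{x_0,\,E=0}=\frac{1}{\kappa^2}\int_0^{x_0}f^2dx
=\frac1{\kappa^3}\int_0^1\frac{z^2dz}{\sqrt{1-z^4}}=\frac{\pi}{2\varpi\kappa^3}.
\end{equation}
The implicit function theorem, with $1/k$ as parameter, yields a root $E=-2i\varpi\kappa^3/(\pi k)+O(k^{-2})$. At fixed $r_0/L$, its frequency is
\begin{equation}
\omega=\sqrt{\ell(\ell+1)}-i\,\frac{\varpi}{\pi}\,\frac{(r_0/L)^3}{\ell(\ell+1)}+O(\ell^{-3}).
\end{equation}
High multipoles are thus damped but long lived. Frequencies here refer to the dimensionless time $t$, and a static observer at the throat measures $\omega/r_0$.

Finally, the stability bound $r_0<\sqrt2\,L$ is equivalent to $q<4L^2$. For the density $\rho=-\pi^2/(720r^4)$ of Ref.~\cite{BGE} it reads $L^2>\pi^3/360$, which holds whenever $L$ exceeds $0.3$ Planck lengths.

%======================================================================
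\section{Conclusion}
\label{sec:conclusion}
%======================================================================

Requiring the Casimir pressures along with the density $\rho\propto-r^{-4}$ singles out the wormhole (\ref{eq:solution}) and the couplings (\ref{eq:couplings}). For this wormhole the coupled perturbations of the metric, the St\"uckelberg fields and the plates can be solved exactly. With outgoing conditions and $r_0<\sqrt2\,L$ they stay bounded, up to a drift along the family of equilibria, and the constant $\sqrt2$ cannot be improved. The gravitational ringdown is determined by Eq.~(\ref{eq:qnm}).

Test fields cannot replace such an analysis. The wormhole of Ref.~\cite{BGE} has damped scalar modes, yet under the assumption of Sec.~\ref{subsec:old} it has an axial instability whose rate is bounded below by Eq.~(\ref{eq:growth}).

The stability result has definite limits. It is linear, it concerns AdS ends with the boundary conditions of Sec.~\ref{subsec:statement}, and it relies on the exact values (\ref{eq:couplings}). The source is idealized: the mass of the plates is neglected, and the relation $p_r=3\rho$ gives radial compression waves the speed $\sqrt3$ in Eq.~(\ref{eq:Mu}). Whether stability survives nonlinear interactions, detuned couplings or a microscopic model of the plates remains open.

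\end{document}
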